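\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\mr}{\mathbf{r}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Algebro-geometric solutions to the Camassa-Holm equation]{Completeness of the algebro-geometric solutions to the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalla and Klein derived from Fay's identities a theta-functional formula for solutions of the Camassa-Holm equation on hyperelliptic curves. This family is shown to be complete in two senses. First, their theorem has a converse: on an arbitrary indecomposable principally polarized abelian variety, the formula gives a non-constant solution with non-zero momentum only for their hyperelliptic data. Second, the closure of the real solutions is determined. Every conservative solution of uniformly locally finite energy is a locally uniform limit of them, with no assumption of smoothness, sign, decay or periodicity, and the branch points can be kept in the smallest possible interval.
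\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation
\begin{equation}
m_{t}+u\,m_{x}+2\,m\,u_{x}=0,\qquad m=u-u_{xx}+k, \label{CH}
\end{equation}
is an integrable model for waves in shallow water \cite{FF,CH}. Its solutions can break in finite time, and they can be continued beyond breaking as conservative weak solutions \cite{BC,HR}.

Solutions in terms of theta functions were constructed by Alber and Fedorov \cite{AF} and by Gesztesy and Holden \cite{GH1}. Kalla and Klein \cite{KK} obtained them from Fay's identities in the parametric form
\begin{equation}
x+\alpha_{1}y+\alpha_{2}t+\zeta=\ln\frac{\Theta(\z+\frac{\mr}{2})}{\Theta(\z-\frac{\mr}{2})},\qquad
u=\frac{\partial x}{\partial t}\Big|_{y},\qquad \z=\V_{1}y+\V_{2}t-\mathbf{d}. \label{ansatz}
\end{equation}
Their main theorem \cite[Theorem 3.1]{KK} states that (\ref{ansatz}) solves (\ref{CH}) if $\Theta$ belongs to a hyperelliptic curve and $\V_{1},\V_{2},\mr,\alpha_{1},\alpha_{2}$ come from three suitable points on it. They also gave sufficient conditions for the solutions to be real, and either smooth or cusped with exponents of the form $2n/(2n+1)$. Real solutions were studied by spectral methods in \cite{GH2}, and for the two-component system in \cite{EGHKT}.

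Our first goal is to prove the converse of this theorem. We allow in (\ref{ansatz}) the theta function of any indecomposable principally polarized abelian variety, and any vectors and constants. Theorem \ref{thm converse} shows that a non-constant solution with $m\not\equiv0$ arises \emph{only} from the data of \cite{KK}. Thus the CH equation characterizes hyperelliptic Jacobians. No genericity is assumed, the decomposable case reduces to the indecomposable one, and the condition $m\not\equiv0$ cannot be dropped.

This is an analog of Novikov's conjecture for the Kadomtsev-Petviashvili equation, proved by Shiota \cite{Shi}; for other characterizations of hyperelliptic theta functions see \cite{Mum}. The main observation is that the CH equation forces all zeros of $x_{y}$ to be double, which produces a degenerate trisecant identity. That such identities single out Jacobians is Krichever's theorem \cite{Kr1,Kr2}, conjectured by Welters \cite{Wel}. We give a direct argument for the case at hand, since we must also identify the curve and the vectors. It borrows the analysis of poles from \cite{AMM,Kr1}, and its last step from the Matsusaka-Ran criterion \cite{Ran}.

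Our second goal is to find out which solutions can be approximated by the real solutions (\ref{ansatz}). For smooth periodic data with $m>0$ the isospectral and inverse theory is developed in \cite{CM,Kor}. Eckhardt and Kostenko \cite{EK} proved that multi-peakons are dense in a class of irregular data with strong decay at one end of the line. For finite-gap solutions, Quaschner and Steneker \cite{QS} recently showed that they realize an open set of real jets of any given order at a point. Theorem \ref{thm closure} is global in $x$ and $t$. It states that the limits of real solutions with branch points in a given interval are exactly the conservative solutions whose Lax operator has its spectrum in this interval. In particular every conservative solution with initial value in $H^{1}(\R)$, or periodic and locally in $H^{1}$, is such a limit. The cusped solutions are indispensable here as soon as $m$ changes sign, and we show that their exponent is always $2/3$. The model for this result is Marchenko's study of limits of reflectionless solutions of the Korteweg-de Vries equation \cite{Mar}. The proof uses a link with the Toda lattice, known for peakons from \cite{BSS}, and de Branges' theory of canonical systems, which was applied to the CH equation in \cite{EK}.

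In section 2 we collect facts on theta functions, conservative solutions and canonical systems. The converse theorem is proved in section 3. Section 4 treats the real solutions and their closure, and section 5 contains concluding remarks.

\section{Theta functions and conservative solutions}

\subsection{Theta functions}
Let $\B$ be a symmetric $g\times g$ matrix with negative definite real part. It need not come from a Riemann surface. Put
\[
\Theta(\z)=\sum_{\mathbf{n}\in\Z^{g}}\exp\{\tfrac12\langle\B\mathbf{n},\mathbf{n}\rangle+\langle\mathbf{n},\z\rangle\},\qquad
\Lambda=2\mathrm{i}\pi\Z^{g}+\B\Z^{g},\qquad \Xa=\C^{g}/\Lambda .
\]
Meromorphic functions on $\Xa$ are called abelian functions. The matrix $\B$ is \emph{indecomposable} if $\Xa$ is not a product of principally polarized abelian varieties. In this case the theta divisor $(\Theta)$ has the following properties \cite{BL}.
\begin{itemize}
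\item[(T1)] It is reduced and irreducible, and no non-zero translation of $\Xa$ preserves it.
\item[(T2)] The abelian functions with polar divisor at most $j(\Theta)$ form a space of dimension $j^{g}$. For $j=1$ they are constant.
\item[(T3)] An effective divisor numerically equivalent to $(\Theta)$ is a translate of it. The sum of the translates by $\z_{1}$ and $\z_{2}$ is linearly equivalent to $2(\Theta)$ if and only if $\z_{1}+\z_{2}\in\Lambda$.
\end{itemize}
An irreducible divisor with local equation $f=0$ is invariant under the translations along a vector $\W$ exactly when $\partial_{\W}f$ vanishes on it. Along a non-invariant divisor, $\partial_{\W}$ raises the order of a pole by one. By (T1), a translate of $(\Theta)$ is not invariant for any $\W\neq0$.

For functions of $\z$, the subscripts $y$ and $t$ denote the derivatives along $\V_{1}$ and $\V_{2}$, and we speak of $y$-invariant and $t$-invariant divisors. We write $\Theta=\Theta(\z)$ and $\Theta_{\pm}=\Theta(\z\pm\mr/2)$.

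\subsection{Solutions on hyperelliptic surfaces}
Let $\B$ be the Riemann matrix of a hyperelliptic curve of genus $g\geq1$ with involution $\sigma$, and let $\omega$ be the vector of normalized holomorphic differentials. Choose a ramification point $e$, points $b$ and $a=\sigma(b)\neq b$, and a path from $e$ to $b$. Let $\V_{e},\V_{b}$ be the values of $\omega$ at $e,b$ in some local parameters, and put
\begin{equation}
\V_{1}=\V_{e},\qquad \V_{2}=\V_{b},\qquad \mr=2\int_{e}^{b}\omega. \label{hyp}
\end{equation}
The corollaries of Fay's identity \cite{Fay,Mum} listed in \cite[section 2.1]{KK} then give
\begin{align}
\Big(\ln\frac{\Theta_{+}}{\Theta_{-}}\Big)_{y}&=p_{1}+p_{2}\,\frac{\Theta^{2}}{\Theta_{+}\Theta_{-}},\label{F1}\\
\Big(\ln\frac{\Theta_{\pm}}{\Theta}\Big)_{t}&=\pm\tilde p_{1}\pm\tilde p_{2}\,\frac{\Theta_{\mp}\,\Theta(\z\pm\mr)}{\Theta_{\pm}\,\Theta},\label{F2}\\
(\ln\Theta)_{yt}&=\mathrm{const}-p_{2}\tilde p_{2}\,\frac{\Theta_{+}\Theta_{-}}{\Theta^{2}},\label{F3}\\
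(\ln\Theta)_{tt}&=\mathrm{const}+\tilde p_{2}^{\,2}\,\frac{\Theta(\z+\mr)\,\Theta(\z-\mr)}{\Theta^{2}}.\label{F4}
\end{align}
The constants $p_{i},\tilde p_{i}$ are those of \cite[section 3.1]{KK}. For (\ref{F4}) one uses $\V_{a}=-\V_{b}$ and $q_{2}(a,b)=-\tilde p_{2}^{\,2}$, which is immediate from the expressions given there. We have $p_{2}\tilde p_{2}\neq0$, since the left-hand sides of (\ref{F1}) and (\ref{F2}) have poles. By \cite[Theorem 3.1]{KK}, formula (\ref{ansatz}) with the data (\ref{hyp}) and
\begin{equation}
\alpha_{1}=p_{1},\qquad \alpha_{2}=2\tilde p_{1}+k \label{alpha}
\end{equation}
solves the CH equation for all $\mathbf{d}$ and $\zeta$, and $m=2\tilde p_{2}(\Theta_{+}\Theta_{-}/\Theta^{2})^{2}$.

\subsection{Conservative solutions}\label{sec cons}
When dealing with real solutions we put $k=0$. This is achieved by passing to $u(x-kt,t)+k$, since no decay is required. Let $\Ph$ be the set of pairs $(u,\nu)$, where $u\in H^{1}_{\mathrm{loc}}(\R)$ is real and bounded, and $\nu$ is a measure with
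\[
\nu\geq u_{x}^{2}\ud x,\qquad \sup_{x}\nu([x,x+1])<\infty .
\]
Convergence of pairs means locally uniform convergence of $u$ and vague convergence of $\nu$.

We use the Lagrangian description of \cite{BC,HR,GHR}. A triple $(X,U,h)$ of real functions of $y\in\R$ is \emph{admissible} if $X$ and $U$ are Lipschitz, $U$ is bounded, and for some $C>0$
\[
X',h\geq0,\qquad U'^{2}\leq X'h,\qquad C^{-1}\leq X'+h\leq C,\qquad X(y+C)-X(y)\geq1 .
\]
It represents the pair $(u,\nu)\in\Ph$ given by $u\circ X=U$ and $\nu=X_{*}(h\ud y)$. Each pair has a \emph{normalized} representative, with $X'+h=1$, unique up to a translation of $y$. All other representatives arise from it by bi-Lipschitz changes of $y$. If $X$, $U$ and $\int_{0}^{y}h$ converge locally uniformly to the corresponding functions of an admissible triple, then the represented pairs converge.

A \emph{conservative solution} is a family of triples, admissible with bounds locally uniform in $t$, which satisfies the time-integrated form of
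\begin{equation}
X_{t}=U,\qquad U_{t}=-Q,\qquad h_{t}=2(U^{2}-P)\,U', \label{lag}
\end{equation}
where
\[
\begin{pmatrix}P\\ Q\end{pmatrix}(y)=\frac14\int_{\R}\begin{pmatrix}1\\ \mathrm{sgn}(\eta-y)\end{pmatrix}e^{-|X(y)-X(\eta)|}\,(h+2U^{2}X')(\eta)\ud\eta .
\]
The system is invariant under changes of $y$, and
\begin{equation}
|Q|\leq P,\qquad P'=QX',\qquad Q'=-\tfrac12h-(U^{2}-P)X'. \label{PQ}
\end{equation}
If $\nu=u_{x}^{2}\ud x$ at $t=0$, the same holds for almost all $t$ and $u$ is a weak solution of (\ref{CH}). Data with $\nu=(u_{x}^{2}+\rho^{2})\ud x$ correspond to the two-component system \cite{GHR}.

A conservative solution is determined by its initial pair. Indeed, take two solutions with the same initial triple, and let $\delta(t)$ be the sum of the $L^{\infty}$ norms of the differences of $X,U,X',U',h$. The two kernels in the definition of $P$ and $Q$ are $O(e^{-c|y-\eta|})$ and differ by $O(\delta\, e^{-c|y-\eta|})$, with $c>0$. So the differences of $P$ and of $Q$ are $O(\delta)$. Now (\ref{lag}), (\ref{PQ}) and Gronwall's lemma give $\delta=0$.

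\subsection{The Lax operator and canonical systems}\label{sec can}
To an admissible triple we attach the non-negative matrix
\begin{equation}
H=\begin{pmatrix}e^{X}X'&\frac12(U'+UX')\\[2pt] \frac12(U'+UX')&\frac14e^{-X}(h+2UU'+U^{2}X')\end{pmatrix}, \label{H}
\end{equation}
a Lagrangian form of the Hamiltonian used in \cite{EGHKT}. On the space $L^{2}_{H}$ with norm $\|v\|^{2}=\int v^{*}Hv\ud y$ define
\[
(\K v)(y)=\Big(\int_{y}^{\infty}(Hv)_{2},\ \int_{-\infty}^{y}(Hv)_{1}\Big)^{t}.
\]
For real $v$ this gives
\begin{equation}
\langle\K v,v\rangle=2\iint_{y<\eta}(Hv)_{1}(y)\,(Hv)_{2}(\eta)\ud y\ud\eta. \label{form}
\end{equation}
We have $|(Hv)_{i}|^{2}\leq H_{ii}\,v^{*}Hv$, and $\int_{i}^{i+1}H_{11}\int_{j}^{j+1}H_{22}=O(e^{-c(j-i)})$ for $i\leq j$. Hence $\K$ is bounded and self-adjoint. Up to unitary equivalence it depends only on $(u,\nu)$, and it is not affected by translations of $x$.

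If $\nu=u_{x}^{2}\ud x$, then $L^{2}_{H}$ is identified with $H^{1}(\R)$ through $\varphi_{x}+\frac12\varphi=e^{x/2}v_{1}+\frac12e^{-x/2}(u+u_{x})v_{2}$, and
\begin{equation}
\|v\|^{2}=\int(\varphi_{x}^{2}+\tfrac14\varphi^{2})\ud x,\qquad \langle\K v,v\rangle=\tfrac12\langle m,\varphi^{2}\rangle. \label{lax}
\end{equation}
So $\K$ is the operator of the usual spectral problem $-\varphi_{xx}+\frac14\varphi=\frac{1}{2\lambda}m\varphi$.

For non-real $\lambda$, the canonical system
\begin{equation}
\lambda\,Y_{1}'=-(HY)_{2},\qquad \lambda\,Y_{2}'=(HY)_{1},\qquad y\geq0, \label{can}
\end{equation}
has up to a factor one non-zero solution with $\int_{0}^{\infty}Y^{*}HY<\infty$, because $\int_{0}^{\infty}\mathrm{tr}\,H=\infty$. Its Weyl function is $Y_{1}(0)/Y_{2}(0)$. We need three facts.
\begin{itemize}
\item[(W1)] Let $\K_{+}$ be the compression of $\K$ to the functions supported in $(0,\infty)$, and let $\psi=(0,1)^{t}\,\mathbf{1}_{(0,\infty)}$. The Weyl function is $-\langle(\K_{+}-\lambda)^{-1}\psi,\psi\rangle$. Indeed, for $v=(\K_{+}-\lambda)^{-1}\psi$ the function $Y=\K_{+}v-\psi$ solves (\ref{can}), and $Y(0)=(\langle v,\psi\rangle,-1)^{t}$.
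\item[(W2)] If a solution of
\begin{equation}
\lambda\,s'=-(H_{11}s^{2}+2H_{12}s+H_{22}) \label{ric}
\end{equation}
satisfies $\mathrm{Im}\,s\,\mathrm{Im}\,\lambda\leq0$ on $[0,\infty)$, then $s(0)$ is the Weyl function. Indeed, $s=Y_{1}/Y_{2}$ for a solution of (\ref{can}), and $\mathrm{Im}(Y_{1}\overline{Y_{2}})'=-\mathrm{Im}(\lambda^{-1})\,Y^{*}HY$.
\item[(W3)] Regard $S=\int_{0}^{y}H$ as a function of $\tau=\mathrm{tr}\,S$. By de Branges' theorem, the Weyl functions of a sequence of systems converge to that of a given system if and only if the functions $S(\tau)$ converge locally uniformly to its function $S(\tau)$; see \cite{dB} and \cite[Chapter 5]{Rem}.
\end{itemize}

\section{Characterization of the algebro-geometric solutions}

In this section $\B$, the vectors $\V_{1},\V_{2},\mr\in\C^{g}$ and the constants $\alpha_{1},\alpha_{2},k\in\C$ are arbitrary. Adding a period to $\mr$ changes the logarithm in (\ref{ansatz}), after a shift of $\mathbf{d}$, by an affine function of $y$ and $t$. This can be absorbed in $\alpha_{1},\alpha_{2},\zeta$, and data related in this way are called \emph{equivalent}.

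\subsection{Identities between theta functions}
The derivatives of $x$ with respect to $y$ and $t$ are the abelian functions
\[
w=\Big(\ln\frac{\Theta_{+}}{\Theta_{-}}\Big)_{y}-\alpha_{1},\qquad u=\Big(\ln\frac{\Theta_{+}}{\Theta_{-}}\Big)_{t}-\alpha_{2}.
\]
We assume $w\not\equiv0$, since otherwise (\ref{ansatz}) does not define a function of $x$. Then $\partial_{x}=w^{-1}\partial_{y}$ and $u_{x}=w_{t}/w$, and the derivative in $t$ at fixed $y$ is $\partial_{t}|_{x}+u\,\partial_{x}$. Therefore (\ref{ansatz}) solves the CH equation for all $\mathbf{d}$, wherever it is defined, if and only if
\begin{equation}
C_{t}\equiv0,\qquad\text{where}\quad C=m\,w^{2}=(u+k)\,w^{2}-w\,(\ln w)_{yt}. \label{C}
\end{equation}
We call the data \emph{non-trivial} if $w\not\equiv0$, $m\not\equiv0$ and $u$ is not constant on $\Xa$.

\begin{proposition}\label{prop id}
Let $\B$ be indecomposable, and suppose that non-trivial data satisfy (\ref{C}). Then $\V_{1},\V_{2}\neq0$, $\mr\notin\Lambda$, and $C$ is a non-zero constant. After passing to equivalent data, there is a constant $p\neq0$ such that
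\begin{equation}
w=p\,\frac{\Theta^{2}}{\Theta_{+}\Theta_{-}}, \label{tri}
\end{equation}
and
\begin{equation}
2p\,\Theta_{y}\Theta_{t}=C\,\Theta_{+}\Theta_{-}\quad\text{on }(\Theta). \label{ontheta}
\end{equation}
\end{proposition}

\begin{proof}
Since $u$ is not constant, $\V_{2}\neq0$ and $\mr\notin\Lambda$. So $u$ has poles along $(\Theta_{\pm})$. By (\ref{C}), each polar component of $C$ is $t$-invariant, and thus $C$ has no pole along $(\Theta_{\pm})$. This excludes $\V_{1}=0$, for which $C=\alpha_{1}^{2}(u+k)$. Hence the polar divisor of $w$ is $(\Theta_{+})+(\Theta_{-})$, and its zero divisor is linearly equivalent to $2(\Theta)$.

Near a general point of a component of the zero divisor, write $w=f^{n}G$ with $f$ a reduced equation and $G$ a unit. Then
\[
(\ln w)_{yt}=-n\,\frac{f_{y}f_{t}}{f^{2}}+n\,\frac{f_{yt}}{f}+(\ln G)_{yt}.
\]
For $n\geq3$, the function $C$ vanishes on the component. For $n=2$ it is regular there, with value $2Gf_{y}f_{t}$. For $n=1$ its polar part is $Gf_{y}f_{t}/f$. A pole would make the component $t$-invariant, and then $f_{t}/f$ would be regular. So there is no pole, and one of $f_{y}/f$, $f_{t}/f$ is regular. It follows that $(\ln w)_{yt}$ is regular, and $C$ vanishes on the component.

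Thus $C$ has no poles and is constant. It is non-zero because $m\not\equiv0$, so $n=2$ on every component. By (T3), the zero divisor of $w$ is twice the translate of $(\Theta)$ by a half-period. Shifting $\z$ and $\mr/2$ by this half-period we obtain equivalent data which satisfy (\ref{tri}). The value of $C$ found for $n=2$ gives (\ref{ontheta}).
\end{proof}

\subsection{Construction of the curve}

\begin{proposition}\label{prop curve}
Let $\B$ be indecomposable, $\V_{1}\neq0$ and $\mr\notin\Lambda$, and let (\ref{tri}) hold with $p\neq0$. Then $\B$ is a Riemann matrix of a smooth hyperelliptic curve. Moreover $\V_{1}=\V_{e}$ and $\mr=2\int_{e}^{b}\omega$ for a ramification point $e$ and a point $b\neq\sigma(b)$.
\end{proposition}

\begin{proof}
Primes denote derivatives along $\V_{1}$.

\emph{Step 1: a Schr\"odinger equation.} Choose a linear form $l$ with $l(\V_{1})=1$, and put $\psi_{\pm}=e^{\mp\alpha_{1}l(\z)/2}\,\Theta_{\pm}/\Theta$. Identity (\ref{tri}) says that $\psi_{+}'\psi_{-}-\psi_{+}\psi_{-}'=p$. Hence
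\[
\psi_{\pm}''=q\,\psi_{\pm},\qquad q=p^{-1}(\psi_{+}'\psi_{-}''-\psi_{+}''\psi_{-}').
\]
The function $q$ is abelian and has poles only on $(\Theta)$. As $\psi_{+}$ has a simple pole there, $q+2(\ln\Theta)''$ has at most a simple pole, and is constant by (T2). On the line $\z_{0}+y\V_{1}$ through a general point $\z_{0}\in(\Theta)$ we thus have $q=2y^{-2}+q_{0}+q_{1}y+\dots$. Compare the coefficients of $y^{-2}$ and $y^{0}$ in $\psi_{+}''=q\psi_{+}$. The first shows that $\psi_{+}$ has no constant term, and the second then gives $q_{1}=0$.

\emph{Step 2: the spectral curve.} Let $F_{0}=1$, $F_{1}=-q/2,\dots$ be the differential polynomials in $q$ of the Korteweg-de Vries hierarchy, which satisfy
\[
F_{j+1}'=\mathcal{L}F_{j},\qquad \mathcal{L}F=\tfrac14F'''-qF'-\tfrac12q'F.
\]
If $F_{j}=\beta y^{-2}+\gamma+O(y)$ on the above line, then $q_{1}=0$ gives
\[
\mathcal{L}F_{j}=2(\beta q_{0}+\gamma)\,y^{-3}+O(y^{-1}).
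\]
Since $F_{j+1}$ is meromorphic, it has the same form as $F_{j}$. So all $F_{j}$ are abelian functions with polar divisor at most $2(\Theta)$. By (T2) there is an $n\geq1$ such that $F_{0},\dots,F_{n}$ are linearly independent and $F_{n+1}+c_{1}F_{n}+\dots+c_{n+1}F_{0}=0$ with constant $c_{i}$. Put $c_{0}=1$ and
\[
F(E,\z)=\sum_{j=0}^{n}E^{n-j}\sum_{i=0}^{j}c_{i}F_{j-i}(\z).
\]
This is a monic polynomial in $E$ with linearly independent coefficients, and $\mathcal{L}F=EF'$. Consequently
\begin{equation}
R(E)=\tfrac14F'^{2}-\tfrac12FF''+(q+E)F^{2} \label{R}
\end{equation}
satisfies $R'=0$. Its coefficients can therefore have no pole along $(\Theta)$, and they are constants. Thus $R$ is a monic polynomial of degree $2n+1$. Let $\Gamma$ be the compact Riemann surface of $\mu^{2}=R(E)$. It is connected, since the degree is odd. Let $\sigma(E,\mu)=(E,-\mu)$, and let $e$ be the point over $E=\infty$.

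\emph{Step 3: a map from $\Gamma$ to $\Xa$.} Remove from $\Gamma$ the point $e$ and the finitely many points where $R(E)=0$ or where $F(E,\cdot)$ has no double pole. Call the rest $\Gamma^{\circ}$. For $\xi=(E,\mu)\in\Gamma^{\circ}$, the zero divisor of $F(E,\cdot)$ is linearly equivalent to $2(\Theta)$. By (\ref{R}), $F'=\pm2\mu\neq0$ on it, away from $(\Theta)$. So it is reduced and splits as $\mathcal{D}_{\xi}+\mathcal{D}_{\sigma\xi}$, where $F'=2\mu$ on $\mathcal{D}_{\xi}$.

The set $\{F=0,\ F'=2\mu\}$ is a union of components of the smooth hypersurface $\{F=0\}$ in $\Gamma^{\circ}\times(\Xa\setminus(\Theta))$. Its Zariski closure is a divisor on $\Gamma\times\Xa$ with fibres $\mathcal{D}_{\xi}$ over $\Gamma^{\circ}$. As $\Gamma$ is connected, $\mathcal{D}_{\xi}$ and $\mathcal{D}_{\sigma\xi}$ are numerically equivalent, and by (T3) they are opposite translates of $(\Theta)$. The line bundle of this family defines a holomorphic map $\A:\Gamma\to\Xa$ such that $\A\circ\sigma=-\A$ and $\mathcal{D}_{\xi}=\{\Theta(\z+\A(\xi))=0\}$. Hence
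\begin{equation}
\Theta(\z)^{2}F(E,\z)=c(\xi)\,\Theta(\z+\A(\xi))\,\Theta(\z-\A(\xi)),\qquad c(\xi)\neq0. \label{prod}
\end{equation}
This extends by continuity to all $\xi\neq e$, because $F(E,\cdot)$ never vanishes identically. Dividing by $E^{n}$ and letting $E\to\infty$ we get $\A(e)=0$.

\emph{Step 4: $\Gamma$ has genus $n$.} For $\xi\in\Gamma^{\circ}$, the abelian function $\phi=(\frac12F'+\mu)/F$ satisfies $\phi'+\phi^{2}=q+E$ by (\ref{R}). Comparison of the poles shows that
\[
\phi=\Big(\ln\frac{\Theta(\z+\A)}{\Theta(\z)}\Big)'+\kappa,
\]
with $\kappa$ independent of $\z$. Denote derivatives in $E$ by a dot. Then $\dot\phi'+2\phi\dot\phi=1$, that is, $(F\dot\phi)'=F-2\mu\dot\phi$. Put $\W=2\mu\dot{\A}$. The abelian function
\[
G=F\dot\phi+\partial_{\W}\ln\frac{\Theta(\z+\A)}{\Theta(\z)}
\]
satisfies $G'=F-2\mu\dot\kappa-\partial_{\W}(\ln\Theta)'$. It can have poles only along $\mathcal{D}_{\xi}$ and $(\Theta)$, and neither divisor is $y$-invariant. So it has no pole along the first and at most a simple pole along the second. By (T2) it is constant, and therefore
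\[
F(E,\cdot)=\partial_{\W}(\ln\Theta)'+\mathrm{const}.
\]
The linear map $\W\mapsto\partial_{\W}(\ln\Theta)'$ is injective modulo constants, as the double pole shows. It follows that $\W=\sum_{j=1}^{n}\W_{j}E^{n-j}$ with linearly independent constant vectors $\W_{j}$. Here $\W_{1}=\V_{1}$, since $F_{1}=(\ln\Theta)''+\mathrm{const}$. Thus
\begin{equation}
\mathrm{d}\A=\sum_{j=1}^{n}\W_{j}\,\frac{E^{n-j}\ud E}{2\mu}. \label{dA}
\end{equation}
All $n$ differentials in this sum are then holomorphic on $\Gamma$. So $\Gamma$ has genus $n$, and the homomorphism $\iota:\mathrm{Jac}(\Gamma)\to\Xa$ induced by $\A$ has finite kernel.

\emph{Step 5: $\iota$ is an isomorphism.} By (\ref{prod}), the pull-back of $(\Theta)$ to $\Gamma$ has degree $n$. Consider the $n$ positive eigenvalues of the Hermitian form of $\iota^{*}(\Theta)$ relative to the principal polarization of $\mathrm{Jac}(\Gamma)$. By Poincar\'e's formula their sum is this degree $n$. Their product is the positive integer $\chi(\iota^{*}(\Theta))$. By the inequality of the arithmetic and geometric means they all equal $1$.

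So $\iota^{*}(\Theta)$ is the principal polarization. Then $\iota$ is injective, and its image is a principally polarized factor of $\Xa$. By indecomposability the image is $\Xa$. In the homology basis corresponding to the generators of $\Lambda$, the Riemann matrix of $\Gamma$ is $\B$ and $\A(\xi)=\int_{e}^{\xi}\omega$. Only the term $j=1$ of (\ref{dA}) is non-zero at $e$, so $\V_{1}=\V_{e}$ for a suitable local parameter.

\emph{Step 6: the vector $\mr$.} The functions $\psi_{+}\psi_{-}$, $\psi_{+}^{2}$, $\psi_{-}^{2}$ lie in the kernel of $\mathcal{L}$ and have a constant non-zero Wronskian. Hence
\[
F(0,\cdot)=\gamma_{0}\,\psi_{+}\psi_{-}+\gamma_{+}\psi_{+}^{2}+\gamma_{-}\psi_{-}^{2},\qquad \gamma_{0}'=\gamma_{\pm}'=0.
\]
By Cramer's rule the coefficients are meromorphic on $\C^{g}$, with poles at most where $\Theta=0$. Being $y$-invariant, they are entire. A translation by a period multiplies $\psi_{\pm}$ by reciprocal constants, so each of the three terms is abelian. In particular $\gamma_{0}$ is constant. If $\gamma_{\pm}\not\equiv0$, the divisor of $\gamma_{\pm}\psi_{\pm}^{2}$ is $2(\Theta_{\pm})-2(\Theta)$ plus an effective divisor, which is numerically trivial and hence zero. Then $\mr\in\Lambda$ by (T3), contrary to the assumption.

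So $\Theta^{2}F(0,\cdot)=\gamma_{0}\Theta_{+}\Theta_{-}$. By (\ref{prod}) and (T1), $\A(b)\equiv\mr/2$ for a point $b$ over $E=0$, and a suitable path gives $\mr=2\int_{e}^{b}\omega$. Finally $b\neq\sigma(b)$, because $\mr\notin\Lambda$.
\end{proof}

With these two propositions we can prove the first main result.

\begin{theorem}\label{thm converse}
Let $\B$ be an indecomposable symmetric matrix with negative definite real part, and let $\V_{1},\V_{2},\mr,\alpha_{1},\alpha_{2},k$ be non-trivial data. Then (\ref{ansatz}) solves the CH equation for all $\mathbf{d}\in\C^{g}$ if and only if $\B$ is a Riemann matrix of a smooth hyperelliptic curve and the data are equivalent to (\ref{hyp}), (\ref{alpha}).
\end{theorem}

\begin{proof}
Sufficiency is \cite[Theorem 3.1]{KK}. Conversely, Propositions \ref{prop id} and \ref{prop curve} give the curve and the formulas for $\V_{1}$ and $\mr$. Comparing (\ref{tri}) with (\ref{F1}) we find $\alpha_{1}=p_{1}$. By (\ref{F3}),
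\[
\Theta_{y}\,\partial_{\V_{b}}\Theta=p_{2}\tilde p_{2}\,\Theta_{+}\Theta_{-}\quad\text{on }(\Theta).
\]
Together with (\ref{ontheta}) this shows that $(\Theta)$ is invariant along $\V_{2}-c\V_{b}$ for some $c\neq0$. So $\V_{2}=c\V_{b}$, and $c=1$ after rescaling the local parameter at $b$. Now $C$ is constant both for the given $\alpha_{2}$ and for $\alpha_{2}=2\tilde p_{1}+k$. The two functions differ by $(\alpha_{2}-2\tilde p_{1}-k)w^{2}$, and $w$ is not constant. This proves (\ref{alpha}).
\end{proof}

If $\V_{1},\V_{2}$ are not both tangent to a proper abelian subvariety, for instance if $\Xa$ is simple, then each plane $\V_{1}y+\V_{2}t-\mathbf{d}$ is Zariski dense in $\Xa$. In this case it suffices to require the CH equation for one value of $\mathbf{d}$.

\begin{remark}
Decomposable matrices give nothing new. In that case $w=\sum w_{i}$ and $u=\sum u_{i}$, with functions of the same form on the indecomposable factors. Let the data be non-trivial and satisfy (\ref{C}). If $w_{i}$ is constant, so is $u_{i}$, since otherwise $C$ has a pole which is not $t$-invariant. Let $u_{1}$ be non-constant. As in Proposition \ref{prop id}, $C$ has no poles along the zeros of $w$ or the poles of $u_{1}$. So it does not depend on the variable $\z_{1}$ of the first factor. It also vanishes at the simple zeros of $w$. If some $w_{i}$ with $i\neq1$ were non-constant, $w$ would have simple zeros in $\z_{1}$ for almost all values of the other variables, by Sard's theorem. This would force $C\equiv0$. Hence $w$ and $u$ live on one factor, to which the theorem applies.
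\end{remark}

\begin{remark}
The condition $m\not\equiv0$ is necessary. Let $\B_{12}=\mathrm{i}\pi$ and $\B_{1j}=0$ for $j>2$. Splitting the theta series by the parity of $n_{1}$ gives $\Theta=\vartheta_{0}(z_{1})\Phi_{0}+\vartheta_{1}(z_{1})\Phi_{1}$, with $\Phi_{0},\Phi_{1}$ independent of $z_{1}$. Take $\V_{1}=(1,0,\dots,0)^{t}$, $\mr=\mathrm{i}\pi\V_{1}$, any $\V_{2}$ with first component zero, and all constants zero. Then (\ref{ansatz}) has the form $e^{x}=(1-\beta(y)\gamma(t))/(1+\beta(y)\gamma(t))$. Hence $u=(\gamma_{t}/\gamma)\sinh x$, which solves (\ref{CH}) with $m=0$. For a very general such $\B$, the only proper non-zero abelian subvarieties are an elliptic curve of degree $2$ and its complement, so $\B$ is indecomposable. The family has dimension $1+g(g-1)/2$. For $g\geq5$ this exceeds the dimension $2g-1$ of the hyperelliptic locus.
\end{remark}

\section{Real-valued solutions and their closure}

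\subsection{Real-valued solutions and cusps}
From now on $k=0$. Consider the curve
\[
\mu^{2}=\prod_{j=1}^{2g+2}(\lambda-\lambda_{j}),\qquad \lambda_{1}<\dots<\lambda_{2g+2},
\]
where one of the branch points is $0$. The intervals $[\lambda_{2j-1},\lambda_{2j}]$ are called bands, and the complementary intervals gaps. Let $e=(0,0)$, and let $a,b$ lie over $\infty$. As local parameters take $1/\lambda$ at $b$, and at $e$ the root $\sqrt{\pm\lambda}$ which is real on the adjacent gap. Choose $\mathcal{A}$-cycles around $g$ of the bands, and $\mathcal{B}$-cycles such that $\B$ is real. Then $\omega$ is $\mathrm{d}\lambda/\mu$ times a vector of real polynomials, so that $\V_{e},\V_{b}\in\R^{g}$ and $\mr/2\in\R^{g}+\mathrm{i}\pi\Z^{g}$.

By a \emph{real theta-functional solution} we mean (\ref{ansatz}), (\ref{hyp}), (\ref{alpha}) with $\mathbf{d}\in\mr/2+\R^{g}$ and $\zeta\in\R$. This is the setting of \cite[Proposition 3.3]{KK}.

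For $n\in\Z$ and real $y,t$, the numbers $\Theta(\z+n\mr)$ are real, and $\theta_{n}=\Theta(\z+(n+\frac12)\mr)$ is a sum of positive terms. Thus all theta quotients in (\ref{F1}) and (\ref{F2}) are real on $\R^{g}-\mr/2$. They are not constant there, so $p_{i}$ and $\tilde p_{i}$ are real. We fix the sign of the parameter at $e$ by $p_{2}>0$, and put
\begin{gather*}
X_{n}=\ln\frac{\theta_{n}}{\theta_{n-1}}-\alpha_{1}y-\alpha_{2}t-\zeta+n\ln\tilde p_{2}^{\,2},\qquad b_{n}=X_{n,t},\\
a_{n}=-\tilde p_{2}\,\frac{\sqrt{\theta_{n+1}\theta_{n-1}}}{\theta_{n}},\qquad f_{n}=\sqrt{p_{2}}\;\frac{\Theta(\z+n\mr)}{\sqrt{\theta_{n}\theta_{n-1}}}.
\end{gather*}
Then $a_{n}^{2}=e^{X_{n+1}-X_{n}}$, and (\ref{F1}), (\ref{F4}) and (\ref{F2}) become
\begin{gather}
X_{n,y}=f_{n}^{2},\qquad b_{n,t}=a_{n}^{2}-a_{n-1}^{2},\label{toda}\\
b_{n}f_{n}-2f_{n,t}=-2a_{n}f_{n+1},\qquad b_{n}f_{n}+2f_{n,t}=-2a_{n-1}f_{n-1}.\label{ft}
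\end{gather}
Up to the sign of $f_{n}$, the functions $a_{n},b_{n},f_{n}$ are translates of fixed smooth functions on the compact torus $\R^{g}/\B\Z^{g}$. So they and their derivatives are bounded uniformly in $n,y,t$.

\begin{proposition}\label{prop real}
The triple $(X,U,h)=(X_{0},b_{0},4f_{0,t}^{2})$ is a global conservative solution. It has $\nu=u_{x}^{2}\ud x$ for all $t$, and
\begin{equation}
P=a_{0}^{2}+a_{-1}^{2}+\tfrac12b_{0}^{2}. \label{Ptheta}
\end{equation}
The function $u(\cdot,t)$ is smooth except at the points $x_{0}$ where $\Theta(\z)=0$. At each of them
\[
u(x,t)=u(x_{0},t)+c\,|x-x_{0}|^{2/3}+O(|x-x_{0}|),\qquad c\neq0 .
\]
There are no such points if $\lambda_{1}=0$ or $\lambda_{2g+2}=0$.
\end{proposition}

\begin{proof}
Write $f=f_{0}$, so that $X'=f^{2}$, $U'=2ff_{t}$ and $U'^{2}=X'h$. Where $\Theta=0$, identity (\ref{F3}) gives $\Theta_{y}\Theta_{t}=p_{2}\tilde p_{2}\theta_{0}\theta_{-1}\neq0$. Hence $f_{y}f_{t}\neq0$ at each zero of $f$. Thus $X'+h$ and $\int_{y}^{y+1}f^{2}$ are positive continuous functions on the torus, and the triple is admissible. The zeros of $X'$ are isolated, so $\nu=u_{x}^{2}\ud x$. At such a zero $y_{0}$, the increments of $X$ and $U$ start with $\frac13f_{y}^{2}(y-y_{0})^{3}$ and $f_{y}f_{t}(y-y_{0})^{2}$. This gives the expansion of $u$. If $0$ is an extreme branch point, then $\mr/2\in\R^{g}+2\mathrm{i}\pi\Z^{g}$, and $\Theta(\z)>0$.

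By (\ref{toda}) and (\ref{ft}),
\[
\big(e^{\pm X_{\pm1}}\big)'=\pm\tfrac14e^{\pm X}\,(h\mp2UU'+U^{2}X').
\]
The function $e^{X_{1}}=a_{0}^{2}e^{X}$ tends to $0$ at $-\infty$, and $e^{-X_{-1}}=a_{-1}^{2}e^{-X}$ tends to $0$ at $+\infty$. We integrate from these ends, treating the term $2UU'$ by parts, and obtain
\[
a_{0}^{2}=\tfrac12(P-Q)-\tfrac14U^{2},\qquad a_{-1}^{2}=\tfrac12(P+Q)-\tfrac14U^{2}.
\]
This gives (\ref{Ptheta}), and with (\ref{toda}) also $U_{t}=-Q$. Differentiating $X'h=U'^{2}$ in $t$ and using (\ref{PQ}), we get $h_{t}=2(U^{2}-P)U'$ where $X'\neq0$. By continuity it holds everywhere.
\end{proof}

Thus only $n=1$ occurs among the exponents $2n/(2n+1)$ of \cite{KK}, as is known for travelling waves \cite{Len}.

\subsection{Spectral data}
Let $J$ be the Jacobi matrix on $\ell^{2}(\Z)$ given by
\[
(Jv)_{n}=a_{n}v_{n+1}+b_{n}v_{n}+a_{n-1}v_{n-1}.
\]
By (\ref{ft}), the bounded sequence $(f_{n})$ satisfies $Jf=0$. The matrix $J$ is the classical finite-gap Jacobi matrix of the curve. Its Baker-Akhiezer function, with eigenvalue $\lambda(\xi)$, is
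\[
(\theta_{n}\theta_{n-1})^{-1/2}\;\Theta\Big(\z+n\mr+\int_{e}^{\xi}\omega\Big)\exp\Big(n\int_{e}^{\xi}\Omega_{b-a}\Big),
\]
where $\Omega_{b-a}$ is the normalized differential with residues $1$ at $b$ and $-1$ at $a$. At $\xi=e$ this is proportional to $f_{n}$, so the additive constant in $b_{n}$ is the one required by $\lambda(e)=0$. The vectors $\z\in\R^{g}-\mr/2$ correspond to the divisors with one point over each closed bounded gap \cite[Chapter VI]{Fay}. We use the following result from \cite[Chapters 7--9]{Tes}.
\begin{itemize}
\item[(J)] The spectrum of $J$ is the union of the bands. Every periodic Jacobi matrix with this spectrum and non-zero off-diagonal entries equals $J$ for some $\z\in\R^{g}-\mr/2$, up to the signs of these entries.
\end{itemize}
For any Jacobi matrix, let $J_{-}$ be its restriction to the indices $n\leq-1$, and put
\[
M(\lambda)=a_{-1}^{2}\,\langle(J_{-}-\lambda)^{-1}\delta_{-1},\delta_{-1}\rangle .
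\]

\begin{proposition}\label{prop weyl}
For a real theta-functional solution at a fixed time, the Weyl function of (\ref{can}) is the value of $-e^{-X}M(\lambda)$ at $y=0$. The spectrum of $\K$ lies in $[\lambda_{1},\lambda_{2g+2}]$.
\end{proposition}

\begin{proof}
Let $\lambda\in\C\setminus[\lambda_{1},\lambda_{2g+2}]$. Put $\chi_{0}=1$ and $(\chi_{n})_{n\leq-1}=-a_{-1}(J_{-}-\lambda)^{-1}\delta_{-1}$. Then $(J\chi)_{n}=\lambda\chi_{n}$ for $n\leq-1$, and $M=-a_{-1}\chi_{-1}$. Define
\[
W_{n}=a_{n}(f_{n}\chi_{n+1}-f_{n+1}\chi_{n})\quad(n\leq-1),\qquad W_{0}=W_{-1}+\lambda f_{0}.
\]
Since $Jf=0$, we have $W_{n}-W_{n-1}=\lambda f_{n}\chi_{n}$ for $n\leq0$. By (\ref{toda}) and (\ref{ft}),
\[
2a_{n}'=a_{n}(f_{n+1}^{2}-f_{n}^{2}),\qquad b_{n}'=f_{n}(a_{n}f_{n+1}-a_{n-1}f_{n-1}).
\]
Differentiating the resolvent in $y$ and shifting one index of summation gives
\begin{align*}
M'&=-\sum_{n\leq-1}\big(b_{n}'\chi_{n}^{2}+2a_{n}'\chi_{n}\chi_{n+1}\big)\\
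&=\sum_{n\leq-1}W_{n}(f_{n}\chi_{n}+f_{n+1}\chi_{n+1})-a_{-1}f_{-1}f_{0}.
\end{align*}
The last sum telescopes to $W_{-1}W_{0}/\lambda$, and $W_{-1}=a_{-1}f_{-1}+Mf_{0}$. Hence
\[
M'=f_{0}^{2}M+\lambda^{-1}(a_{-1}f_{-1}+Mf_{0})^{2}.
\]
As $a_{-1}f_{-1}=-\frac12(Uf_{0}+2f_{0,t})$, this is equation (\ref{ric}) for $s=-e^{-X}M$. The first claim follows from (W2).

Now let $\lambda$ be real. Then $s$ is real, and $s\to0$ as $y\to+\infty$. Let $v$ be real and bounded with compact support, and put $N=\int_{-\infty}^{y}(Hv)_{1}$. Since $\int(sN^{2})'\ud y=0$, formulas (\ref{form}) and (\ref{ric}) give
\[
\lambda\|v\|^{2}-\langle\K v,v\rangle=\lambda\,\big\|v-\lambda^{-1}N\,(s,1)^{t}\big\|^{2}.
\]
So $\K\leq\lambda$ for all $\lambda>\lambda_{2g+2}\geq0$, and $\K\geq\lambda$ for all $\lambda<\lambda_{1}\leq0$.
\end{proof}

\subsection{Limits of real-valued solutions}
Fix an interval $I=[\lambda_{-},\lambda_{+}]$ of positive length which contains $0$.

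\begin{proposition}\label{prop limit}
Let $(u_{j},\nu_{j})$ be real theta-functional solutions with branch points in $I$, whose initial data converge to $(u_{0},\nu_{0})\in\Ph$. Then the operator $\K$ of $(u_{0},\nu_{0})$ has its spectrum in $I$, and the conservative solution $(u,\nu)$ with these data exists for all $t$. Moreover $u_{j}\to u$ locally uniformly on $\R^{2}$, and $\nu_{j}(t)\to\nu(t)$ vaguely for each $t$.
\end{proposition}

\begin{proof}
Relabel the $j$-th solution so that its triple $(X^{j},U^{j},h^{j})$ is normalized at $t=0$ and $X^{j}(0,0)=0$. Let $L=\max|\lambda_{\pm}|$. By (J) we have $\|J\|\leq L$, so (\ref{Ptheta}) gives
\[
|U^{j}|\leq L,\qquad |Q^{j}|\leq P^{j}\leq L^{2}.
\]
Since $2|U'|\leq X'+h$, equations (\ref{lag}) imply $e^{-C|t|}\leq (X^{j})'+h^{j}\leq e^{C|t|}$, with $C$ depending only on $L$. The bound on $P^{j}$ gives $\nu_{j}([x-1,x+1])\leq4eL^{2}$. Hence the triples are admissible uniformly in $j$, locally uniformly in $t$. The functions $X^{j}$, $U^{j}$ and $\int_{0}^{y}h^{j}$ are locally Lipschitz in $(y,t)$, uniformly in $j$.

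Along a subsequence these functions converge locally uniformly. For each $t$ their $y$-derivatives then converge weakly-$*$. The limit triple is admissible, since the conditions on $(X',U',h)$ are convex. The kernels defining $P^{j},Q^{j}$ converge locally uniformly and decay at a uniform exponential rate. So $P^{j}\to P$ and $Q^{j}\to Q$ boundedly, and by (\ref{PQ}) locally uniformly in $y$ for each $t$. The equations (\ref{lag}) are linear in the $y$-derivatives, so their integrated form passes to the limit.

The limit is a conservative solution with initial pair $(u_{0},\nu_{0})$. The convergence of the triples implies the stated convergence of $(u_{j},\nu_{j})$, because $u(\cdot,t)$ is H\"older continuous uniformly in $t$. By the uniqueness shown in section \ref{sec cons}, the whole sequence $(u_{j},\nu_{j})$ converges.

Finally, the matrices (\ref{H}) converge locally weakly-$*$ along the subsequence. For bounded $v$ of compact support, $\|v\|^{2}$ and the form (\ref{form}) therefore converge. By Proposition \ref{prop weyl}, the inequalities $\lambda_{-}\|v\|^{2}\leq\langle\K v,v\rangle\leq\lambda_{+}\|v\|^{2}$ hold for each $j$, and so they hold in the limit. Such $v$ are dense in $L^{2}_{H}$.
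\end{proof}

We can now prove the second main result.

\begin{theorem}\label{thm closure}
For $(u_{0},\nu_{0})\in\Ph$ the following are equivalent.
\begin{itemize}
\item[(a)] The spectrum of $\K$ lies in $I$.
\item[(b)] There are real theta-functional solutions $u_{j}$ with all branch points in $I$ whose initial data converge to $(u_{0},\nu_{0})$.
\end{itemize}
In this case $u_{j}$ converges locally uniformly on $\R^{2}$ to the conservative solution $u$ with these data, and $u_{j,x}^{2}\ud x\to\nu(t)$ vaguely for every $t$. At each time at which $\nu(t)=u_{x}^{2}\ud x$, the convergence holds in $H^{1}_{\mathrm{loc}}(\R)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop limit} shows that (b) implies (a) and the first two statements on convergence. The last one follows, since weak convergence of $u_{j,x}$ together with vague convergence of $u_{j,x}^{2}$ to $u_{x}^{2}$ implies strong local convergence.

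Assume (a). It suffices to approximate the data on a half-line $(x_{0},\infty)$ for each $x_{0}$, since a diagonal sequence then converges on $\R$. Both conditions are invariant under translations of $x$. So we take $x_{0}=0$ and a representative with $X(0)=0$.

\emph{Step 1: a Jacobi matrix for the data.} Let $\varphi=(1,0)^{t}\,\mathbf{1}_{(-\infty,0)}$, and let $\psi$ and $\K_{+}$ be as in (W1). From (\ref{H}) and (\ref{form}),
\[
\|\varphi\|=1,\qquad \langle\K\varphi,\varphi\rangle=\int_{-\infty}^{0}(e^{X}U)'\ud y=U(0),\qquad \langle\K\varphi,v\rangle=\langle\psi,v\rangle
\]
for all $v$ supported in $(0,\infty)$. Orthonormalize $\varphi,\psi,\K_{+}\psi,\K_{+}^{2}\psi,\dots$, and number the resulting vectors by $n=0,-1,-2,\dots$. The compression of $\K$ to their closed span is a Jacobi matrix $T$ with spectrum in $I$. If it is finite we extend it by zeros, which is harmless as $0\in I$. For this matrix $b_{0}=U(0)$, and by (W1) the Weyl function of the data is $-M(\lambda)$.

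\emph{Step 2: periodic approximation with a band edge at $0$.} For $j\geq2$ take the $j\times j$ corner of $T$. Change it by at most $1/j$ in norm to a Jacobi matrix $T_{j}$ with positive off-diagonal entries and spectrum in $(\lambda_{-},\lambda_{+})\setminus\{0\}$. Its eigenvalues are simple. Form a matrix of period $j+1$ from copies of $T_{j}$, one of which occupies the indices $0,\dots,1-j$. Between consecutive copies insert one site with diagonal entry $\beta\in[-2\epsilon,2\epsilon]$, coupled to both neighbours by $\epsilon>0$.

The Floquet matrices differ from $T_{j}\oplus(\beta)$ by at most $2\epsilon$ in norm. So for small $\epsilon$ the spectrum consists of $j+1$ disjoint bands of positive length. Of these, $j$ lie in $I$, and the remaining one lies in $[\beta-2\epsilon,\beta+2\epsilon]$. Each endpoint of this last band depends continuously on $\beta$. It is non-positive at $\beta=-2\epsilon$ and non-negative at $\beta=2\epsilon$. If $\lambda_{+}>0$, choose $\beta$ so that the left endpoint is $0$. Otherwise choose it so that the right endpoint is $0$. For small $\epsilon$ the whole spectrum then lies in $I$, and $0$ is a band edge.

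By (J), this periodic matrix belongs at $y=t=0$ to a real theta-functional solution $u_{j}$ of genus $j$ with branch points in $I$. Choose $\zeta$ so that its triple has $X^{j}(0,0)=0$.

\emph{Step 3: convergence.} The periodic matrices are uniformly bounded, and their entries with indices $n\leq0$ converge to those of $T$. Hence $U^{j}(0,0)\to U(0)$, and their functions $M(\lambda)$ converge to that of $T$. By Proposition \ref{prop weyl} the Weyl functions converge. By (W3), so do the functions $S(\tau)$. Now (\ref{H}) gives
\[
e^{X}=1+S_{11},\qquad e^{X}U=U(0)+2S_{12},\qquad h\ud y=4e^{X}\mathrm{d}S_{22}-\mathrm{d}(U^{2})-U^{2}\mathrm{d}X.
\]
Since $S_{22}$ and $X$ are monotone, it follows that $X^{j}$, $U^{j}$ and $\int_{0}^{y}h^{j}$ converge locally uniformly as functions of $\tau\geq0$. As $X\to\infty$ with $\tau$, the initial data converge to $(u_{0},\nu_{0})$ on $(0,\infty)$.
\end{proof}

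\begin{corollary}
Every conservative solution with data in $\Ph$ is a locally uniform limit of real theta-functional solutions. If $\nu_{0}=u_{0,x}^{2}\ud x$, these can be chosen smooth if and only if the distribution $m_{0}=u_{0}-u_{0,xx}$ has one sign.
\end{corollary}

\begin{proof}
The operator $\K$ is bounded, so the theorem applies with some $I$. If $m_{0}$ has one sign, then by (\ref{lax}) we can take $0$ as an endpoint of $I$. The approximating solutions are then smooth by Proposition \ref{prop real}. Conversely, the momentum $2\tilde p_{2}(\Theta_{+}\Theta_{-}/\Theta^{2})^{2}$ of a smooth solution has one sign, and this property passes to limits of distributions.
\end{proof}

The limits include all multi-peakons and the collisions of peakons with antipeakons. That a single peakon is a limit of smooth solitary waves was shown in \cite{LO}. The limits also include the conservative solutions of the two-component system, for which $\rho^{2}$ appears as the defect in the weak convergence of $u_{x}^{2}$.

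\section{Conclusion}

We have shown that the hyperelliptic data of \cite{KK} are the only non-trivial data for which formula (\ref{ansatz}) solves the CH equation for all $\mathbf{d}$. We have also shown that the real solutions in this family approximate every conservative solution of uniformly locally finite energy. Two questions are not settled here. The approximating solutions are in general only quasi-periodic, and we have not shown that a spatial period of the data can be preserved. It would also be interesting to know whether Theorem \ref{thm converse} extends to the two-component system, where the zeros of $x_{y}$ need no longer be double.

\end{document}
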